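\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\J}{{\mathcal J}}

\begin{document}

\title[Signs of Bernoulli moments]{Signs of Bernoulli moments via \\ Hilbert functions of multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\'elivet and Hertling conjectured, in a weak and in a strong form, that the Bernoulli moments of the spectrum of an isolated hypersurface singularity alternate in sign. We prove both forms for all plane curve singularities, and we show that both fail in every number of variables greater than two.
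\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $f$ be an element of the maximal ideal of $R=\C\{x_1,\ldots,x_d\}$ with an isolated critical point at the origin, and let $\mu$ be its Milnor number. The {\it spectrum} of $f$ consists of $\mu$ rational numbers $0<\alpha_1\le\ldots\le\alpha_\mu<d$, placed symmetrically about $d/2$. For a real number $\nu$, the {\it Bernoulli moments} $\Gamma_{2k}(f,\nu)$ are defined by
\[
\left(\frac{\tau/2}{\sinh(\tau/2)}\right)^{\nu}\ \sum_{i=1}^{\mu}e^{\tau(\alpha_i-d/2)}
=\sum_{k\ge0}\Gamma_{2k}(f,\nu)\frac{\tau^{2k}}{(2k)!}.
\]
Thus $\Gamma_0=\mu$ and $\Gamma_2=\sum(\alpha_i-d/2)^2-\mu\nu/12$.

C. Hertling conjectured that the variance of the spectrum is at most $(\alpha_\mu-\alpha_1)/12$, that is, $\Gamma_2(f,\alpha_\mu-\alpha_1)\le0$. He showed that equality holds when $f$ is quasi-homogeneous \cite{He}. The inequality was proved by M. Saito for irreducible plane curves \cite{Sa2} and by T. Br\'elivet for all plane curves \cite{Br}. In 2004 Br\'elivet and Hertling proposed the following weak and strong conjectures on the moments of every order \cite{BH}:
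\begin{itemize}
\item[(W)] $(-1)^k\,\Gamma_{2k}(f,d)>0$ for all $k\ge0$;
\item[(S)] $(-1)^k\,\Gamma_{2k}(f,\alpha_\mu-\alpha_1)\ge0$ for all $k\ge0$.
\end{itemize}
The second implies the first. They established (S) for quasi-homogeneous singularities and for the singularities $T_{pqr}$, and (W) for irreducible plane curves. Very recently Hertling's inequality, which is the case $k=1$ of (S), was shown to fail in four variables \cite{X1}; see also \cite{X2} on the variance. To our knowledge, (W) has remained open for every $d\ge2$, and (S) for $d=2,3$. We show that each of the two conjectures holds for all singularities in $d$ variables if and only if $d\le2$.

We treat the problem as one about the signs of Hilbert coefficients. Write $\Sp_f(t)=\sum t^{\alpha_i}$ and $P_f(t)=\Sp_f(t)/(1-t)^d$. The generating function of the $\Gamma_{2k}(f,d)$ is $(-\tau)^dP_f(e^\tau)$. Hence these numbers play the role of the Hilbert coefficients of a series whose $h$-polynomial is $\Sp_f$. In \cite{CPR}, A. Corso, C. Polini and M.E. Rossi study the corresponding question for an ideal of a Cohen-Macaulay ring. They use integral closedness to control the first values of the Hilbert function, give conditions under which the whole series is then forced, and find the sign of $e_3$ by comparing polynomials in the exponent of a large power. Our argument in Section~4 resembles this strategy. Below the exponent $1$, the series $P_f$ is the Hilbert series of the multiplier ideals of $f$. These ideals are integrally closed, so their colengths can be counted with valuations. For $d\le3$ these colengths and the monodromy force all of $P_f$.

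Section~3 deals with plane curves. In Proposition~\ref{dec} we write the spectrum as a term of quasi-homogeneous type plus a sum of integrals, indexed by vertices of the Newton polygons that occur in a resolution. In Proposition~\ref{pos} we show that the Bernoulli moments of each integrand already alternate. This yields (S) in Theorem~\ref{curves}, and the case $k=1$ is Br\'elivet's theorem.

In Section~4 we compute the spectrum of a family of surface singularities whose tangent cone is the cone over a smooth plane curve, counted twice. Letting the degree of the curve grow, we prove in Theorem~\ref{counter} that $\Gamma_{2k}(f,d)$ can have the wrong sign for every $d\ge3$ and every $k\ge3$. Finally, Theorem~\ref{anynu} shows that no other choice of $\nu$ repairs the conjectures: the Bernoulli moments of
\[
(x^6+y^6+z^6)^2+x^{20}+2y^{20}
\]
fail to alternate for every real $\nu$.

\section{Preliminaries}

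\noindent We write $\lambda$ for length, $e(\cdot)$ for the topological Euler characteristic and $\{\cdot\}$ for the fractional part. A statement in square brackets stands for $1$ if it is true and for $0$ otherwise. Let $n_\alpha$ be the coefficient of $t^\alpha$ in $\Sp_f(t)$. One has $n_\alpha=n_{d-\alpha}$, and the numbers $e^{2\pi i\alpha_j}$ are the eigenvalues of the monodromy \cite{St1}. If $f$ and $g$ are functions of disjoint sets of variables, the Thom-Sebastiani formula gives $\Sp_{f+g}=\Sp_f\Sp_g$ \cite{Va2}.

Suppose that $d\ge2$, and let $\pi$ be an embedded resolution of $\{f=0\}$ which is an isomorphism away from the origin. Let $N_E$ denote the multiplicity of a component $E$ of $D={\rm div}(f\circ\pi)$. If $E$ is exceptional, let $A_E=1+{\rm ord}_E({\rm Jac}\,\pi)$ be its {\it log discrepancy}, and let $E^\circ$ be the part of $E$ lying on no other component of $D$. In the formulas below $E$ runs over the exceptional components. By A'Campo's theorem \cite{AC},
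\begin{equation}\label{acampo}
\sum_{j\in\Z}n_{\alpha+j}=(-1)^{d-1}\Bigl(\sum_E[\alpha N_E\in\Z]\,e(E^\circ)-[\alpha\in\Z]\Bigr).
\end{equation}
In particular, $\mu=1-\sum N_E\,e(E^\circ)$ when $d=2$.

For $0\le\alpha<1$ the {\it multiplier ideal} of $f^\alpha$ is the integrally closed ideal
\[
\J(\alpha)=\{g\in R \mid {\rm ord}_E(g)+A_E>\alpha N_E \mbox{ for all } E\}.
\]
The Hilbert function of this filtration is the first part of the spectrum \cite{Bu}:
\begin{equation}\label{budur}
n_\alpha=\lambda\bigl(\J(\alpha-\varepsilon)/\J(\alpha)\bigr)\qquad(0<\alpha<1,\quad 0<\varepsilon\ll1).
\end{equation}
Let now $d=2$. It follows that $\alpha_1\le A_E/N_E$ for every divisor $E$ over the origin; this uses (\ref{budur}) if the ratio is less than $1$, and the symmetry otherwise. Let $E_\alpha$ be the union of the exceptional curves with $\alpha N_E\in\Z$. By local vanishing, the length in (\ref{budur}) is the Euler characteristic of the sheaf $\omega_{E_\alpha}(-\lfloor\alpha D\rfloor)$. Riemann-Roch then gives the classical formula (see \cite{St1,Bu})
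\begin{equation}\label{steen}
n_\alpha=\sum_{E\subseteq E_\alpha}\Bigl(\sum_{E'\ne E}\{\alpha N_{E'}\}\,(E\cdot E')-1\Bigr)+\#\,{\rm Sing}(E_\alpha)\qquad(0<\alpha<1),
\end{equation}
where $E'$ runs over all components of $D$.

To study signs we put $t=e^{2iu}$ and
\[
U=U(u)=\frac{u}{\sin u},\qquad \chi_f(u)=t^{-d/2}\Sp_f(t)=\sum_j\cos\bigl((2\alpha_j-d)u\bigr).
\]
Then
\begin{equation}\label{series}
U^\nu\chi_f=\sum_{k\ge0}(-1)^k\,\Gamma_{2k}(f,\nu)\frac{(2u)^{2k}}{(2k)!}\qquad(|u|<\pi).
\end{equation}
For real power series we write $F\succeq G$ if all coefficients of $F-G$ are nonnegative. The series $F\succeq0$ are closed under sums, products and exponentials. Conjecture (S) says that $U^{d-2\alpha_1}\chi_f\succeq0$. With $\xi=u^2/\pi^2$ we have the standard expansions
\begin{equation}\label{exp}
\begin{gathered}
\log U=\sum_{k\ge1}\zeta(2k)\frac{\xi^k}{k},\qquad u\cot u=1-2\sum_{k\ge1}\zeta(2k)\xi^k,\\
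U=1+2\sum_{k\ge1}(1-2^{1-2k})\zeta(2k)\xi^k .
\end{gathered}
\end{equation}
For $\nu>0$ every power of $\xi$ has a positive coefficient in $U^\nu$, which is why (S) implies (W).

Finally, for $0<w\le1/2$ set
\[
D_w(u)=t^{-1/2}\,\frac{t^w-t}{1-t^w}=\frac{\sin((1-w)u)}{\sin(wu)}.
\]
By (\ref{exp}),
\begin{equation}\label{logD}
\log\frac{D_w(u)}{D_w(0)}=-\sum_{k\ge1}\bigl((1-w)^{2k}-w^{2k}\bigr)\zeta(2k)\frac{\xi^k}{k}.
\end{equation}
Since $(1-w)^{2k}-w^{2k}=(1-2w)\sum_{j=0}^{2k-1}(1-w)^jw^{2k-1-j}\le1-2w$, we obtain
\begin{equation}\label{qh}
U^{1-2w}D_w\succeq0.
\end{equation}
This is how the quasi-homogeneous case, which includes $d=1$, is settled in \cite{BH}.

\section{Results on plane curves}

\noindent We begin with the building blocks of the spectrum. For integers $m\ge2$ and $\kappa\ge0$, put $\gamma_j=\{j\kappa/m\}$ and $s_j=j/m-1/2$. For a real number $X>0$ define
\[
T_{m,\kappa}(X)=\frac{1-t}{1-t^{1/X}}\ \sum_{j=1}^{m-1}t^{\,j/m+(1-\gamma_j)/X}.
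\]
For integral $X$, expressions of this kind appear in the formula of J. Steenbrink and M. Saito for the spectra of Yomdin series \cite{St2,Sa1}. We shall let $X$ vary continuously. With $v=u/X$ one has
\[
t^{-1}T_{m,\kappa}(X)=\sin u\sum_{j=1}^{m-1}e^{2ius_j}\,\frac{e^{iv(1-2\gamma_j)}}{\sin v}.
\]
As $\partial/\partial X=-(v^2/u)\,\partial/\partial v$ and
\[
-\frac{\partial}{\partial v}\,\frac{e^{iv(1-2\gamma)}}{\sin v}=\frac{(1-\gamma)e^{-2iv\gamma}+\gamma e^{2iv(1-\gamma)}}{\sin^2v},
\]
we are led to the following positive combination of point masses:
\[
\sigma=\sum_{j=1}^{m-1}\Bigl((1-\gamma_j)\,\delta_{s_j-\gamma_j/X}+\gamma_j\,\delta_{s_j+(1-\gamma_j)/X}\Bigr).
\]
Replacing $j$ by $m-j$ shows that $\sigma$ is symmetric about $0$. Writing $\widehat\sigma(u)=\int\cos(2us)\,d\sigma(s)$, we conclude that
\begin{equation}\label{deriv}
t^{-1}\frac{\partial}{\partial X}T_{m,\kappa}(X)=U(u)^{-1}\,U(u/X)^2\,\widehat\sigma(u).
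\end{equation}

The spectrum of a curve is known to be additive under splicing \cite{SSS}, and decompositions of that type underlie \cite{Br,Sa2}. The feature of the next one is that all its terms are integrals of (\ref{deriv}), taken with a positive sign.

\begin{Proposition}\label{dec}
Let $d=2$ and suppose that $f$ is not a node. There are rational numbers $X_0,Y_0\ge2$ and finitely many quadruples $(m,\kappa,X',X'')$, with $m\ge2$, $\kappa\ge0$ and $m+\kappa\le X'<X''$, such that
\begin{equation}\label{decomp}
\Sp_f(t)=t\,D_{1/X_0}D_{1/Y_0}+\sum\bigl(T_{m,\kappa}(X'')-T_{m,\kappa}(X')\bigr).
\end{equation}
Moreover $\alpha_1\le1/X_0+1/Y_0$, and $\alpha_1\le(1-\kappa/X)/m$ for each quadruple and each $X\in[X',X'']$.
\end{Proposition}

\begin{proof}
A compact face $F$ of a Newton polygon lies on a line $px+qy=N_F$ with $p,q$ coprime and positive. The corresponding part of the function is a monomial times $\prod_\omega(y^p-\omega x^q)^{m_\omega}$, with distinct nonzero {\it roots} $\omega$. The sum $\ell_F=\sum m_\omega$ is the lattice length of $F$.

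\smallskip
{\it Step 1: the choice of coordinates.} Since $f$ is reduced, singular and not a node, the first vertex of its polygon lies above the diagonal and the last one below it. Hence some compact face $F_0$ meets the diagonal. We claim that in suitable coordinates
\begin{equation}\label{adapted}
m_\omega(p+q)\le N_{F_0}\quad\mbox{for every root $\omega$ of } F_0 .
\end{equation}
These are Varchenko's adapted coordinates \cite{Va1}, and we recall the argument. Suppose that $\omega$ violates (\ref{adapted}). Then $m_\omega\ge2$, because $N_{F_0}\ge p+q$. Also $p+q>pq$, because $N_{F_0}\ge pq\,m_\omega$. So we may assume that $p=1$, and we take $y-\omega x^q$ as the new coordinate $y$. The part of the polygon on the line $x+qy=N_{F_0}$ now ends at $(N_{F_0}-qm_\omega,m_\omega)$, which is above the diagonal. Thus $f\in(y^2,x^q)$, and a face meeting the diagonal has a normal $(p',q')$ with $q'/p'>q$. If it violates (\ref{adapted}) again, then $p'=1$ and $q'>q$. An infinite sequence of such steps would produce a formal coordinate whose square divides $f$, which is impossible.

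\smallskip
{\it Step 2: the quadruples.} We resolve $f$ by successive toric modifications, as in \cite{LO}. Choose a regular fan refining the normal fan of the polygon. Each root $\omega$ of a face $F$ gives a point of the exceptional curve attached to $F$, where the strict transform meets that curve with multiplicity $m_\omega$. The total transform has normal crossings except at the points with $m_\omega\ge2$. At each such point we take coordinates in which $x=0$ is the exceptional curve, and we repeat the construction. The new polygon starts at $(N_F,m_\omega)$ and ends at a vertex of height at most one. The process stops, since the total transform fails to have normal crossings at only finitely many infinitely near points.

We call the polygons after the first one {\it later} polygons. For each of them let $A$ be the log discrepancy of $\{x=0\}$, and set $A=1$ for the first polygon. The vertices of a later polygon, from left to right, form a {\it chain} $P_0,\ldots,P_r$. The first polygon gives two chains. One starts at the right endpoint of $F_0$ and runs to the right, and the other is obtained in the same way after exchanging $x$ and $y$.

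In any chain write $P_i=(n_i,m_i)$ and $\kappa_i=n_i-Am_i$. For $i\ge1$ let $X_i$ be the $x$-intercept of the line through $P_{i-1}$ and $P_i$. In a later polygon the initial intercept $X_0$ is $n_0$. In the two chains of the first polygon the initial intercepts are those of the line through $F_0$, and these are the numbers $X_0,Y_0$ of the statement. They are at least $2$, since a vertex on or below the diagonal has $n\ge2$. Our quadruples are the $(m_i,\kappa_i,X_i,X_{i+1})$ with $i<r$ and $m_i\ge2$. Clearly $X_{i+1}>X_i\ge n_i\ge m_i+\kappa_i$.

We check that $\kappa_i\ge0$. These numbers increase along a chain, and $\kappa_0\ge0$ in the first polygon. The polygon produced by a root $\omega$ of $F$ has $\kappa_0=N_F-m_\omega(pA+q)$, where $A$ refers to the polygon containing $F$. If $F=F_0$, this is nonnegative by (\ref{adapted}). If $F=[P_{i-1},P_i]$, then $m_\omega\le m_{i-1}$, so it is at least $p\kappa_{i-1}$.

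For rational $X\in(X_i,X_{i+1})$, give $x$ and $y$ the weights $1/X$ and $(1-n_i/X)/m_i$. The resulting monomial valuation has value $1$ on $f$ and log discrepancy $(1-\kappa_i/X)/m_i$. This number is therefore at least $\alpha_1$, and by continuity the same is true on the closed interval. The weights $1/X_0$ and $1/Y_0$ in the first polygon give the remaining bound on $\alpha_1$.

\smallskip
{\it Step 3: regrouping by faces.} Let $W$ be the right hand side of (\ref{decomp}). For a vertex $P=(n,m)$ of a chain put $T(P,X)=T_{m,\kappa}(X)$ if $m\ge2$, and $T(P,X)=0$ otherwise. Note that $\kappa\equiv n$ modulo $m$. Let $G_X=t^{1/X}/(1-t^{1/X})$. For $m\ge1$, summing over the lattice points row by row gives
\begin{equation}\label{rows}
(1-t)^2\sum_{y\ge1,\ x>yn/m}t^{\,y/m+(x-yn/m)/X}=T(P,X)+t(1-t)G_X .
\end{equation}
The exponent on the left is the linear form with value $1$ at $P$ and at $(X,0)$. We also have
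\begin{equation}\label{prod}
t\,D_{1/X}D_{1/Y}=(1-t)^2G_XG_Y-t(1-t)(G_X+G_Y)+t^2 .
\end{equation}
For $F=[P_{i-1},P_i]$ set $S_F=T(P_{i-1},X_i)-T(P_i,X_i)$. Let $S_{F_0}$ be $t\,D_{1/X_0}D_{1/Y_0}$ minus the initial terms $T(P_0,X_0)$ of the two chains of the first polygon. Then
\begin{equation}\label{regroup}
W=\sum_FS_F-\sum_{\rm later\ polygons}T(P_0,n_0).
\end{equation}
Let $\varphi_F$ be the linear form with value $1$ on $F$. Let $K_F$ be the set of lattice points with positive coordinates in the cone over $F$, omitting the ray through $P_{i-1}$ when $F=[P_{i-1},P_i]$. By (\ref{rows}) and (\ref{prod}),
\begin{equation}\label{SF}
S_F=(1-t)^2\sum_{z\in K_F}t^{\varphi_F(z)}+[F=F_0]\,t^2-\sum_Xt(1-t)G_X,
\end{equation}
where the last sum has one term for each endpoint $(X,0)$ or $(0,X)$ of $F$ on an axis.

Such an $X$ is an integer, and the cone over $F$ is spanned by two lattice points at which $\varphi_F=1$. Hence $S_F$ is a finite sum of powers of $t$, with value $N_F\ell_F+[F=F_0]-\sum X$ at $t=1$. For the polygon produced by a root $\omega$ of $F$, the term $T(P_0,n_0)$ is a finite sum with value $(m_\omega-1)N_F$ at $t=1$. Therefore $W$ is a finite sum, and
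\[
W(1)=1+\sum_FN_F\cdot\#\{\mbox{roots of }F\}-\sum X .
\]
Each $E^\circ$ is obtained from a torus $\C^*$ by removing the roots of the corresponding face, if any, and adding one point for each adjacent coordinate axis which is not a component of $D$. Such axes correspond to the endpoints $(X,0)$ and $(0,X)$, and the adjacent curve has multiplicity $X$. Thus $W(1)=1-\sum N_E\,e(E^\circ)=\mu$.

\smallskip
{\it Step 4: the exponents less than one.} Fix $0<\alpha<1$ and one of the polygons, with compact boundary $\Delta$. By (\ref{SF}), the coefficient of $t^\alpha$ in $\sum_{F\subseteq\Delta}S_F$ is the number $L$ of lattice points on $\alpha\Delta$ other than its two endpoints. Here we use that $\alpha P$ is not a lattice point if one coordinate of $P$ equals $1$.

Let $\rho_0=(1,0),\rho_1,\ldots,\rho_{l+1}=(0,1)$ be the rays of the fan. Let $N_i$ be the minimum of $\rho_i$ on the polygon, and for $1\le i\le l$ let $\ell_i\ge0$ be the lattice length of the set where it is attained. We claim that
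\begin{equation}\label{count}
\begin{split}
L={}&\sum_{i=1}^{l}[\alpha N_i\in\Z]\bigl(\{\alpha N_{i-1}\}+\{\alpha N_{i+1}\}+\alpha\ell_i-1\bigr)\\
&+\sum_{i=1}^{l-1}[\alpha N_i,\ \alpha N_{i+1}\in\Z].
\end{split}
\end{equation}
Indeed, the line $\rho_i=\alpha N_i$ contains lattice points only if $\alpha N_i\in\Z$, and they are then the points where $\rho_{i-1}$ is an integer. On the part of $\alpha\Delta$ lying on this line, $\rho_{i-1}$ runs from $b=\alpha N_{i-1}$ to $b'=b+\alpha\ell_i$. As $N_i$ divides $N_{i-1}+\ell_i+N_{i+1}$, the $i$-th term of the first sum is $\lceil b'\rceil-\lfloor b\rfloor-1$. If $\ell_i>0$, this is the number of lattice points in the interior of the segment. If $\ell_i=0$, it is $-1$ when the vertex is a lattice point and $0$ otherwise. The second sum counts the cones $(\rho_i,\rho_{i+1})$, other than the two outer ones, whose vertex on $\alpha\Delta$ is a lattice point. So an inner vertex which is a lattice point is counted once in total, and an endpoint is not counted. This proves (\ref{count}).

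Now add (\ref{count}) over all polygons and compare the result with (\ref{steen}). The two expressions differ only at the roots $\omega$ with $m=m_\omega\ge2$ of faces $F$ with $\alpha N_F\in\Z$. Such a root contributes $\alpha m$ to (\ref{count}). Its contribution to (\ref{steen}) is $\{\alpha N\}+[\alpha N\in\Z]$, where $N$ is the multiplicity of the first exceptional curve of the next polygon. Since $N\equiv m$ modulo $N_F$, the difference is $\lceil\alpha m\rceil-1$. By (\ref{rows}) with $X=n_0=N_F$, the coefficient of $t^\alpha$ in $T(P_0,n_0)$ is exactly $[\alpha N_F\in\Z](\lceil\alpha m\rceil-1)$. In view of (\ref{regroup}), the coefficient of $t^\alpha$ in $W$ is $n_\alpha$.

Thus $W-\Sp_f$ is a finite sum with no exponent less than $1$. By (\ref{deriv}), $t^{-1}W$ is an even function of $u$, and so is $t^{-1}\Sp_f$. Hence there is no exponent greater than $1$ either. The difference is then a constant multiple of $t$, and it vanishes because $W(1)=\mu$.
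\end{proof}

\begin{Example}
Let $f=(y^2-x^3)^2-4x^5y-x^7$. Then $(X_0,Y_0)=(6,4)$, and there is a single quadruple $(2,2,12,13)$. Formula (\ref{decomp}) takes the spectrum of $x^6+y^4$, removes the numbers $1/2+j/12$ for $1\le j\le11$, and inserts the numbers $1/2+j/13$ for $1\le j\le12$. This gives $\mu=16$, and the spectral numbers less than $1$ are $5/12$, $11/12$ and $15/26,17/26,\ldots,25/26$.
\end{Example}

Next we prove that the integrands have the required signs.

\begin{Proposition}\label{pos}
Let $m\ge2$ and $\kappa\ge0$ be integers, let $X\ge m+\kappa$, and put $h=(1-\kappa/X)/m$. Then $U^{1-2h}\,\widehat\sigma\succeq0$.
\end{Proposition}

\begin{proof}
Put $\nu=1-2h<1$. If $\kappa=0$, then $\widehat\sigma=\sum\cos(2us_j)=D_{1/m}$ and (\ref{qh}) applies. So let $\kappa\ge1$, and set $\theta=(m+1)/X\le1$ and $\eta=2/(m(m+1))$. Then
\begin{equation}\label{nu}
\nu\ge1-\frac2m+\theta\eta\ge1-\frac2m+\theta^2\eta .
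\end{equation}
Since $\gamma_j\le j\kappa/m$, we have $s_j-\gamma_j/X\ge jh-1/2\ge-\nu/2$. By symmetry, $\sigma$ is supported in $[-\nu/2,\nu/2]$. Its $j$-th summand is a probability measure with mean $s_j$ and variance $\gamma_j(1-\gamma_j)/X^2$. With $g=\gcd(m,\kappa)$,
\begin{equation}\label{var}
\sum_js_j^2=\frac{(m-1)(m-2)}{12m},\qquad
\sum_j\frac{\gamma_j(1-\gamma_j)}{X^2}=\frac{m^2-g^2}{6mX^2}\le\frac{m-1}{12}\,\theta^2\eta .
\end{equation}

Consider the power series $H(s)=U^\nu\cos(2us)$ for $|s|\le\nu/2$, and write $z=2us$. As $(2s)^{2k}\le\nu$ for all $k\ge1$, formula (\ref{exp}) shows that $U^\nu\sin z/z\succeq0$. Differentiating with respect to $s^2$, we get
\[
\frac{dH}{d(s^2)}=-2u^2\,U^\nu\,\frac{\sin z}{z}\preceq0,\qquad
\frac{d^2H}{d(s^2)^2}=4u^4\,U^\nu\,\frac{\sin z}{z}\cdot\frac{1-z\cot z}{z^2}\succeq0 .
\]
Hence every coefficient of $H$ is a nonincreasing convex function of $s^2$.

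\smallskip
Assume first that $m\le4$, and let $\bar s^{\,2}=\frac1{m-1}\int s^2\,d\sigma$. Jensen's inequality gives $U^\nu\widehat\sigma\succeq(m-1)H(\bar s)$. By (\ref{var}) we have $12\bar s^{\,2}\le1-2/m+\theta^2\eta$. This number is at most $\nu$, and also at most $(m-1)/(m+1)\le3/5$. From $\cos z=U(z)/U(2z)$ we obtain
\[
\log H(\bar s)=\sum_{k\ge1}\bigl(\nu-(4^k-1)(4\bar s^{\,2})^k\bigr)\zeta(2k)\frac{\xi^k}{k}.
\]
Now $4^k-1\le3\cdot5^{k-1}$ and $4\bar s^{\,2}\le1/5$, so $(4^k-1)(4\bar s^{\,2})^k\le12\bar s^{\,2}\le\nu$. Thus $H(\bar s)\succeq0$, as required.

\smallskip
Assume now that $m\ge5$. Since $H(s)\preceq H(0)=U^\nu$, we have $d^2H/ds^2=-4u^2H\succeq-4u^2U^\nu$. Taylor's formula at each $s_j$, together with (\ref{var}), yields
\[
U^\nu\widehat\sigma\ \succeq\ U^\nu\Bigl(D_{1/m}-\frac{m-1}{6}\,\theta^2\eta\,u^2\Bigr)=U^\nu D_{1/m}\,(1-\theta^2V),
\]
where
\[
V=\frac{(m-1)\,c\,\xi}{D_{1/m}},\qquad c=\zeta(2)\,\eta=\frac{\pi^2}{3m(m+1)}.
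\]
It suffices to show that the logarithm of $U^\nu D_{1/m}(1-\theta^2V)/(m-1)$ is $\succeq0$. Put $r=(1-1/m)^2$, and define $b_k$ and $c_k$ by
\[
-\log(1-V)=\sum_{k\ge1}b_k\frac{\xi^k}{k},\qquad c_k=\frac{m-1}{m+1}-r^k+m^{-2k}.
\]
By (\ref{logD}) we have $V\succeq0$, so $-\log(1-\theta^2V)\preceq-\theta^2\log(1-V)$. By (\ref{nu}) and the inequality $r^k-m^{-2k}\le1-2/m$, we also have $\nu-r^k+m^{-2k}\ge\theta^2c_k>0$. We are therefore reduced to proving that
\[
b_k\le\zeta(2k)\,c_k\qquad\mbox{for all } k\ge1.
\]

For $k=1$ equality holds, as $b_1=c$ and $c_1=\eta$. For $k=2$, formula (\ref{logD}) gives
\begin{align*}
b_2&=2c\,\zeta(2)\Bigl(1-\frac2m\Bigr)+c^2=\frac{\pi^4}{9}\Bigl(\frac{m-2}{m^2(m+1)}+\frac1{m^2(m+1)^2}\Bigr),\\
c_2&=\frac{2(m-1)(m-2)}{m^3}+\frac2{m(m+1)} .
\end{align*}
Note that $\pi^4/9<11$. If $m\ge6$, then $11m\le2(m^2-1)$, and $b_2\le c_2$ term by term. If $m=5$, then $b_2<0.24<c_2$.

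Let finally $k\ge3$. By (\ref{logD}) and the identity $\prod_{n\ge2}(1-n^{-2})^{-1}=2$,
\[
V\ \preceq\ c\,\xi\prod_{n\ge1}\Bigl(1-\frac{r\xi}{n^2}\Bigr)^{-1}\preceq\ \frac{2c\,\xi}{1-r\xi}.
\]
Hence $b_k\le(r+2c)^k-r^k$. For $m\ge5$ one has $1/m+2\pi^2/(3(m+1))<1.3$, so $r+2c<1-0.7/m$. Furthermore $\log\frac{m+1}{m-1}\le\frac{2m}{m^2-1}<2.1/m$. It follows that
\[
(r+2c)^k\le e^{-2.1/m}\le\frac{m-1}{m+1},
\]
and so $b_k\le c_k$.
\end{proof}

We can now prove the main result of this section.

\begin{Theorem}\label{curves}
Let $f\in\C\{x,y\}$ define an isolated singularity. Then, for every $k\ge0$,
\[
(-1)^k\,\Gamma_{2k}(f,\alpha_\mu-\alpha_1)\ge0\qquad\mbox{and}\qquad(-1)^k\,\Gamma_{2k}(f,2)>0 .
\]
\end{Theorem}

\begin{proof}
It is enough to show that $U^{2-2\alpha_1}\chi_f\succeq0$. For a node this series equals $1$. In all other cases, Proposition~\ref{dec} and (\ref{deriv}) give
\begin{align*}
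U^{2-2\alpha_1}\chi_f={}&U^{2(1/X_0+1/Y_0-\alpha_1)}\,\bigl(U^{1-2/X_0}D_{1/X_0}\bigr)\bigl(U^{1-2/Y_0}D_{1/Y_0}\bigr)\\
&+\sum\int_{X'}^{X''}U^{2(h-\alpha_1)}\;U(u/X)^2\,\bigl(U^{1-2h}\,\widehat\sigma\bigr)\,dX,
\end{align*}
where $h=(1-\kappa/X)/m$. Every factor is $\succeq0$, by the bounds on $\alpha_1$ in Proposition~\ref{dec}, by (\ref{qh}) and by Proposition~\ref{pos}.
\end{proof}

\begin{Corollary}
Conjectures {\rm (S)} and {\rm (W)} hold for every sum of isolated singularities in disjoint sets of at most two variables. In particular, they hold for all isolated singularities of corank at most two and for all suspensions $g(x,y)+z^n$.
\end{Corollary}

\begin{proof}
The series $U^{d-2\alpha_1}\chi_f$ is multiplicative by the Thom-Sebastiani formula. The assertion on the corank follows from the splitting lemma.
\end{proof}

\section{Results in higher dimension}

\noindent For integers $b>a\ge1$ we consider the polynomial
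\[
f_{a,b}=(x^a+y^a+z^a)^2+x^{2b}+2y^{2b}.
\]
Its spectrum is forced by the colengths of its multiplier ideals and by (\ref{acampo}).

\begin{Proposition}\label{surface}
The polynomial $f=f_{a,b}$ has an isolated critical point at the origin, and
\begin{equation}\label{chi}
\begin{split}
\chi_f(u)={}&\Bigl(\sin u\,\cot\frac u{2a}-\cos u\Bigr)^3+a\sin^2u\,\Bigl(\cot^2\frac u{2b}-\cot^2\frac u{2a}\Bigr)\\
&+a(a-3)\sin u\,\cos u\,\Bigl(\cot\frac u{2b}-\cot\frac u{2a}\Bigr).
\end{split}
\end{equation}
\end{Proposition}

\begin{proof}
Put $q=x^a+y^a+z^a$ and $g=x^{2b}+2y^{2b}$. The curve $Z=\{q=0\}\subset{\mathbb P}^2$ is smooth, with $e(Z)=-a(a-3)$. The curve $\{g=0\}$ consists of $2b$ lines $x=\omega y$ with $|\omega|\ne1$, whose common point is not on $Z$. Hence it meets $Z$ transversally in $2ab$ points.

Blow up the origin, and call the exceptional divisor $E_a$. Locally
\[
f=\varrho^{2a}\bigl(\tilde q^{\,2}+\varrho^{2(b-a)}\tilde g\bigr),
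\]
where $\varrho$ is an equation of $E_a$ and $\tilde q,\tilde g$ are dehomogenizations of $q,g$. Next, for $j=a+1,\ldots,b$, let $E_j$ be the divisor obtained by blowing up the intersection of $E_{j-1}$ with the strict transform of $\{q=0\}$. In the chart $\tilde q=\varrho^{b-a}q_1$ we get $f=\varrho^{2b}(q_1^2+\tilde g)$. The strict transform of $\{f=0\}$ is smooth near the exceptional locus and meets only $E_b$. It does so transversally, along a double cover of $Z$ branched at $2ab$ points. So the singularity is isolated, and we have an embedded resolution with
\[
N_{E_j}=2j,\qquad A_{E_j}=3+j-a\qquad(a\le j\le b).
\]

The stratum $E_a^\circ$ is ${\mathbb P}^2\setminus Z$. For $a<j<b$ the stratum $E_j^\circ$ is a $\C^*$-bundle over $Z$. The stratum $E_b^\circ$ is the complement of the double cover in an affine line bundle over $Z$. Setting $\epsilon_n=2an+a(a-3)$, we find that the Euler characteristics are $a^2-3a+3$, $0$ and $\epsilon_b$, respectively. Let $f_0=x^{2a}+y^{2a}+z^{2a}$. It is resolved by one blow-up, whose open stratum has Euler characteristic $4a^2-6a+3=(a^2-3a+3)+\epsilon_a$. By (\ref{acampo}), the coefficients of $\Sp_f-\Sp_{f_0}$ in a class $\alpha+\Z$ add up to
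\begin{equation}\label{classes}
\epsilon_b\,[2b\alpha\in\Z]-\epsilon_a\,[2a\alpha\in\Z].
\end{equation}

We now count the colengths of the multiplier ideals. The ring $\C[x,y,z]$ has a basis consisting of the products $q^lM$, where $M$ is a monomial of degree less than $a$ in $z$. The order along $E_j$ of a linear combination of these is the least value of $lj+\deg M$ that occurs in it. For $j=a$ this is clear. For $j>a$ it holds because ${\rm ord}_{E_j}$ is monomial in $\varrho,\tilde q$ at the generic point of $Z$, and distinct pairs $(l,\deg M)$ give distinct monomials there. Hence, modulo a large power of the maximal ideal, each $\J(\alpha)$ is spanned by basis elements. With $i=\deg M+3-a$, the element $q^lM$ leaves the filtration at
\[
\min_{a\le j\le b}\Bigl(\frac{l+1}2+\frac i{2j}\Bigr),
\]
provided that this number is less than $1$. For $f_0$ the same is true with $j=a$ only. The two values agree if $i\le0$, and both exceed $1$ if $i>0$ and $l>0$. For $l=0$ and a given $i\ge1$, the number of monomials is
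\[
w_i=h^0\bigl(Z,\omega_Z(i)\bigr)=ai+\frac{a(a-3)}2 .
\]

Define
\[
S_n=\epsilon_n\,t^{3/2}+\sum_{i=1}^{2n-1}w_i\bigl(t^{1/2+i/(2n)}+t^{5/2-i/(2n)}\bigr).
\]
By (\ref{budur}) and the count above, $\Sp_f-\Sp_{f_0}$ and $S_b-S_a$ have the same terms with exponent less than $1$. Both are symmetric about $3/2$, so they have the same terms with exponent greater than $2$. Since $w_i+w_{2n-i}=\epsilon_n$, the coefficients of $S_b-S_a$ in a class $\alpha+\Z$ also add up to (\ref{classes}). This determines the terms with exponent in $(1,2)$ and, by symmetry, those with exponents $1$ and $2$. Therefore
\[
\Sp_f=\Sp_{f_0}+S_b-S_a .
\]
Finally $\chi_{f_0}=D_{1/(2a)}^3$, and the formulas for the Fej\'er and Dirichlet kernels give
\[
t^{-3/2}S_n=a\,\frac{\sin^2u}{\sin^2(u/2n)}+\frac{a(a-3)}2\Bigl(\sin2u\,\cot\frac u{2n}-\cos2u+1\Bigr).
\]
This proves (\ref{chi}).
\end{proof}

\begin{Theorem}\label{counter}
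For all integers $d\ge3$ and $k\ge3$ there is a polynomial $f$ in $d$ variables, with an isolated critical point at the origin, such that
\[
(-1)^k\,\Gamma_{2k}(f,d)<0 .
\]
In particular, {\rm (W)} and {\rm (S)} are false for every $d\ge3$.
\end{Theorem}

\begin{proof}
Put $C=u\cot u$ and $C_n=u\cot(u/2n)$. For $f=f_{a,b}$, formula (\ref{chi}) reads
\begin{equation}\label{closed}
U^3\chi_f=(C_a-C)^3+a\,U\,(C_b-C_a)\bigl(C_b+C_a+(a-3)C\bigr).
\end{equation}
Take $b=a+7$ and let $a$ grow. Coefficient by coefficient we have $C_n=2n+O(1/n)$, whence
\[
U^3\chi_f=8a^3+a^2\bigl(14\,U(4+C)-12\,C\bigr)+O(a).
\]
Now $UC=U-u\,dU/du$. By (\ref{exp}), the coefficient of $\xi^k$ in $U^3\chi_f$ is therefore
\[
4\zeta(2k)\Bigl(6-7(2k-5)(1-2^{1-2k})\Bigr)a^2+O(a)\qquad(k\ge1).
\]
For $k\ge3$ the expression in the large parentheses is at most $6-7\cdot31/32<0$. In view of (\ref{series}), this settles the case $d=3$.

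Adding to $f$ the $M$-th power of a new variable multiplies $U^d\chi_f$ by $UD_{1/M}=u\cot(u/M)-C$. After division by $M$, this series tends to $1$ coefficient by coefficient. So a negative coefficient stays negative for $M\gg0$, and the theorem follows by induction on $d$.
\end{proof}

\begin{Example}
The singularity $f=f_{100,120}$ has $\mu=10028599$. The two summands of (\ref{closed}) contribute approximately $260.3$ and $-369.2$ to the coefficient of $u^6$. Hence $\Gamma_6(f,3)>0$, whereas (W) predicts that this number is negative.
\end{Example}

Increasing $\nu$ weakens the condition $U^\nu\chi_f\succeq0$, so one might hope to save (W) by replacing $d$ with a larger number. This is not possible, even if that number is allowed to depend on $f$.

\begin{Theorem}\label{anynu}
Let $d\ge3$ and let
\[
f=(x_1^6+x_2^6+x_3^6)^2+x_1^{20}+2x_2^{20}+x_4^2+\ldots+x_d^2,
\]
so that $\mu=3011$. For every real number $\nu$ there is an integer $k$ such that $(-1)^k\,\Gamma_{2k}(f,\nu)<0$.
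\end{Theorem}

\begin{proof}
Adding squares of new variables does not change $\chi_f$, so it is given by (\ref{chi}) with $a=6$ and $b=10$. At $u_0=35\pi/36$ we have, to four decimal places,
\[
\sin u_0=0.0872,\quad\cos u_0=-0.9962,\quad\cot\frac{u_0}{12}=3.8436,\quad\cot\frac{u_0}{20}=6.4971 .
\]
The three summands of (\ref{chi}) are thus less than $2.4$, $1.3$ and $-4.1$, respectively. Hence $\chi_f(u_0)<0$. Since $0<u_0<\pi$, the series (\ref{series}) converges at $u_0$ to a negative number, and one of its coefficients must be negative.
\end{proof}

\begin{Remark}
For $a>3$ the only summand of (\ref{chi}) that takes negative values on $(0,\pi)$ is the last one. Its coefficient $a(a-3)$ is the degree of the canonical class of $Z$. So the failure comes from the genus of the curve along which the tangent cone is not reduced. No such curve exists when $d=2$.
\end{Remark}

The leading term in the proof of Theorem~\ref{counter} is positive for $k=1,2$. We make no claim about these two moments when $d\ge3$, and in particular none about Hertling's inequality for surfaces. We close with the following question.

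\begin{Question}
Is $\Gamma_4(f,d)$ positive for every isolated hypersurface singularity in $d$ variables?
\end{Question}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, {\it La fonction z\^eta d'une monodromie}, Comment. Math. Helv. {\bf 50} (1975), 233--248.

\bibitem{Br} T. Br\'elivet, {\it The Hertling conjecture in dimension 2}, arXiv preprint, 2004.

\bibitem{BH} T. Br\'elivet and C. Hertling, {\it Bernoulli moments of spectral numbers and Hodge numbers}, J. Singul. {\bf 20} (2020), 205--231; arXiv preprint, 2004.

\bibitem{Bu} N. Budur, {\it On Hodge spectrum and multiplier ideals}, Math. Ann. {\bf 327} (2003), 257--270.

\bibitem{CPR} A. Corso, C. Polini and M.E. Rossi, {\it Depth of associated graded rings via Hilbert coefficients of ideals}, J. Pure Appl. Algebra {\bf 201} (2005), 126--141.

\bibitem{He} C. Hertling, {\it Frobenius manifolds and variance of the spectral numbers}, in: New Developments in Singularity Theory, Kluwer, 2001, 235--255.

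\bibitem{LO} D.T. L\^e and M. Oka, {\it On resolution complexity of plane curves}, Kodai Math. J. {\bf 18} (1995), 1--36.

\bibitem{Sa1} M. Saito, {\it On Steenbrink's conjecture}, Math. Ann. {\bf 289} (1991), 703--716.

\bibitem{Sa2} M. Saito, {\it Exponents of an irreducible plane curve singularity}, arXiv preprint, 2000.

\bibitem{SSS} R. Schrauwen, J. Steenbrink and J. Stevens, {\it Spectral pairs and the topology of curve singularities}, Proc. Sympos. Pure Math. {\bf 53} (1991), 305--328.

\bibitem{St1} J. Steenbrink, {\it Mixed Hodge structure on the vanishing cohomology}, in: Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem{St2} J. Steenbrink, {\it The spectrum of hypersurface singularities}, Ast\'erisque {\bf 179--180} (1989), 163--184.

\bibitem{Va1} A.N. Varchenko, {\it Newton polyhedra and estimation of oscillating integrals}, Funct. Anal. Appl. {\bf 10} (1976), 175--196.

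\bibitem{Va2} A.N. Varchenko, {\it Asymptotic Hodge structure in the vanishing cohomology}, Math. USSR Izv. {\bf 18} (1982), 469--512.

\bibitem{X1} {\it A counterexample to Hertling's variance conjecture}, arXiv:2612.09166.

\bibitem{X2} {\it The geometry of spectral variance}, arXiv:2612.15244.

\end{thebibliography}

\end{document}
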